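\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\m{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fp{\mathfrak{p}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
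\DeclareMathOperator{\TTrop}{\mathfrak{Trop}}

\begin{document}

\title{Points of small degree in fibers of tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any Henselian valued field, we show that each fiber of tropicalization becomes Zariski dense over an extension whose degree is bounded in terms of the multiplicity $e$ of the initial degeneration. We find the optimal bound for every field, dimension, and multiplicity. Over $\Q_p$ it is at most $e+\ord_p((e-1)!)$, with equality for infinitely many $e$. The dense set of lifts can also be required to agree with a given approximate solution, to the best possible order.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a subvariety of a torus over an algebraically closed field with a nontrivial real valuation. Payne's theorem says that every point of an initial degeneration of $X$ lifts to $X$, and that its lifts are Zariski dense \cite[Theorem~4.1]{Payne}, \cite{PayneErratum}. Osserman and Payne gave another proof, through dimension theory over valuation rings of rank one \cite[Section~4]{OP}. See also \cite[Proposition~4.14]{Gubler}, and \cite{MaxwellSmith} for the existence of lifts with general value groups. When the ground field is not algebraically closed, these results produce lifts over the algebraic closure and do not bound their degrees.

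Degrees of lifts have been studied for regular models over Henselian discrete valuation rings, by Gabber, Liu, and Lorenzini \cite[Section~8]{GLL} and by Creutz and Viray \cite{CV}. If the residue field is infinite, a rational point of multiplicity $e$ on the special fiber has a lift of degree $e$. One blows up the point and lifts a general rational point of the exceptional divisor. Over a finite residue field there may be no such general point, and the conclusion is false. For this case Creutz and Viray determine the degrees of lifts at points where the special fiber has strict normal crossings. At other points they give necessary conditions on the degrees \cite[Section~3]{CV}.

Here we extend the density theorem to all Henselian fields, with the optimal bound on the degree and with no condition on singularities. A point of multiplicity $e$ has a dense set of lifts over a single extension of degree at most $e$, unless the residue field is a finite field $\F_q$ and the maximal ideal is principal. In that case the degree is at most
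\[
e+\Big\lfloor\frac{e-1}{q}\Big\rfloor+\Big\lfloor\frac{e-1}{q^2}\Big\rfloor+\cdots,
\]
whatever the dimension and codimension of $X$, and this value is attained for $e=1+q+\cdots+q^j$. Theorem~\ref{main} identifies the exact optimum for each field, dimension, and multiplicity. Theorem~\ref{higher} shows that a solution to order greater than $e\rho$ agrees, to order greater than $\rho$, with a dense set of true solutions satisfying the same degree bound. This strengthens the density theorem over algebraically closed fields as well, where Payne's statement is the case $\rho=0$.

For infinite residue fields the degree bound comes from the classical method of cutting by general parameters, carried out over a valuation ring that need not be noetherian. The main new idea is a dichotomy for finite residue fields. Either the singularity projects to a hypersurface of the same multiplicity, or its tangent cone has so many points of small degree that blowing up produces a point of smaller multiplicity. Hypersurfaces are therefore the worst case.

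\section{Preliminaries}

\subsection{Fields}

Throughout, $K$ is a field with a nontrivial Henselian valuation $\nu$, whose value group $G$ may have any rank. We write $R$, $\m$, and $k$ for the valuation ring, its maximal ideal, and the residue field. The valuation extends uniquely to each algebraic extension $L$, and we write $R_L$, $\m_L$, and $k_L$ for the corresponding objects. A general reference is \cite{EP}.

We say that $K$ is of \emph{local type} if $k$ is finite and $\m$ is principal.

\begin{example}
Finite extensions of $\Q_p$ and of $\F_q((t))$ are of local type, and so is $\Q_p((t))$ with its valuation of rank two. Algebraically closed fields, fields of Puiseux series, $\mathbb{C}((t))$, and $\Q_p(\mu_{p^\infty})$ are not.
\end{example}

\subsection{Multiplicities}

We write $e(\fa;N)$ for the Hilbert--Samuel multiplicity of an ideal $\fa$ on a finite module $N$ over a noetherian local ring $A$. If $Y$ is a pure dimensional scheme of finite type over $k$ and $y$ is a closed point, the \emph{weighted multiplicity} of $y$ is
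\[
e(y,Y)=[k(y):k]\cdot\mult_yY.
\]
It is zero if $y\notin Y$, and it extends linearly to cycles. We use the following standard facts; see \cite[Chapters~8 and~11]{HS} and \cite[Section~4.3]{Fulton}.

\begin{enumerate}
\item[(M1)] We have $e(\fa;N)=\sum_P\ell(N_P)\,e(\fa;A/P)$, where $P$ runs over the primes in the support of $N$ with $\dim A/P=\dim N$. In particular, $e(y,Y)$ depends only on the cycle $[Y]$.
\item[(M2)] A reduction of the maximal ideal has the same multiplicity as the maximal ideal. If the residue field is infinite, then $\dim A$ general linear combinations of generators of the maximal ideal generate a reduction. In a Cohen--Macaulay ring, the multiplicity of a parameter ideal is its colength.
\item[(M3)] If $Y'$ is an effective Cartier divisor on $Y$ and $y\in Y'$, then $e(y,Y)\le e(y,Y')$.
\end{enumerate}

\subsection{Models and lifts}

A \emph{model} is a separated flat $R$-scheme $\cX$ of finite type whose generic fiber $X$ is reduced, of pure dimension $d\ge1$. Its special fiber $\cX_k$ is empty or of pure dimension $d$ \cite[Tag~00QK]{Stacks}. A \emph{lift} of a closed point $x\in\cX_k$ is a closed point of $X$ whose closure contains $x$. Since $K$ is Henselian, a lift with residue field $L$ extends to a map $\Spec R_L\to\cX$ sending the closed point to $x$. The degree of the lift is $[L:K]$.

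\begin{definition}
The point $x$ is $m$-liftable if every dense open subset $U\subset X$ contains a lift of $x$ of degree at most $m$, and this lift can be chosen separable over $K$ whenever $U$ is smooth.
\end{definition}

\noindent If $\cX'\to\cX$ is a map of models that is an isomorphism on generic fibers, then the image of an $m$-liftable point is $m$-liftable.

\subsection{Rational arcs}

A \emph{rational arc} is a tuple $\gamma=(\gamma_0,\ldots,\gamma_d)$ of power series in $s\,\F_q[[s]]$. It is \emph{smooth} if some $\gamma_i$ has order one. For nonzero $f\in\F_q[[z_0,\ldots,z_d]]$, let
\[
\alpha(f)=\min_\gamma\ \ord_s f(\gamma),
\]
the minimum being taken over all rational arcs. For $d,e\ge1$ put
\[
\alpha_q(d,e)=\max\{\alpha(f)\mid f\in\F_q[[z_0,\ldots,z_d]],\ \ord f=e\}.
\]
We show in the Appendix that $e\le\alpha_q(d,e)<2e$. So only the terms of $f$ and $\gamma$ of degree less than $2e$ matter, and $\alpha_q(d,e)$ is the result of a finite computation.

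\begin{lemma}\label{superadditive}
We have
\[
\alpha_q(d,e)+\alpha_q(d,e')\le\alpha_q(d,e+e')\quad\text{and}\quad r\,\alpha_{q^r}(d,e)\le\alpha_q(d,re).
\]
In particular, $\alpha_q(d,e)$ increases with $e$.
\end{lemma}

\begin{proof}
For the first inequality, multiply two power series. For the second, take the product of the $r$ Galois conjugates of a series $f$ over $\F_{q^r}$. Along an arc defined over $\F_q$, each conjugate has the same order as $f$.
\end{proof}

\section{Initial degenerations}

We use the notation of \cite{Payne}, with the sign convention of \cite{OP}. Let $T$ be a split torus over $K$ with character lattice $M$, and let $N_G=\Hom(M,G)$. The tropicalization of a point $x\in T(\overline K)$ is the linear function $\Trop(x)\colon u\mapsto\nu(\chi^u(x))$. For $v\in N_G$, the tilted group ring is
\[
R[M]^v=\Big\{\sum c_u\chi^u\in K[M]\ \Big|\ \nu(c_u)+\langle u,v\rangle\ge0\text{ for all }u\Big\}.
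\]
Translation by a point of $T(K)$ with tropicalization $v$ identifies it with $R[M]$.

Let $X\subset T$ be a geometrically integral closed subvariety of dimension $d\ge1$, with ideal $I_X$. The closure of $X$ in $\Spec R[M]^v$ is a model. Its special fiber, with its scheme structure, is the \emph{initial degeneration} $X_v$.

For $L$ algebraic over $K$, the points $x\in X(L)$ with $\Trop(x)=v$ are exactly the $R_L$-points of this model. Each one reduces to a closed point $\underline x\in X_v$, and the exploded tropicalization map is $\TTrop(x)=\underline x$. Thus $\TTrop^{-1}(\underline x)\cap X(L)$ consists of the $L$-points supported at lifts of $\underline x$. This set is open in $X(L)$ for the valuation topology.

\section{Statement and applications of main result}

Define
\[
D_K(d,e)=\begin{cases}
\alpha_q(d,e)&\text{if $K$ is of local type, with $k=\F_q$,}\\[2pt]
\max\{[L:K]\le e\mid L/K\text{ separable}\}&\text{otherwise.}
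\end{cases}
\]

\begin{theorem}\label{main}
Let $d$ and $e$ be positive integers.
\begin{enumerate}
\item Let $X\subset T$ be geometrically integral of dimension $d$, let $v\in N_G$, and let $\underline x\in X_v$ be a closed point of weighted multiplicity at most $e$. Then there is a separable extension $L/K$ of degree at most $D_K(d,e)$ such that
\[
\TTrop^{-1}(\underline x)\cap X(L)
\]
is Zariski dense in $X_L$.
\item There are a smooth, geometrically integral hypersurface $X\subset\GG_m^{d+1}$ and a point of $X_0(k)$ of multiplicity at most $e$ that has no lift of degree less than $D_K(d,e)$.
\end{enumerate}
\end{theorem}

\noindent If $K$ is algebraically closed, or only separably closed, then $D_K(d,e)=1$ and part (1) is the density of tropical fibers. At a rational point we can prescribe more than the leading terms of the lifts.

\begin{theorem}\label{higher}
Let $X\subset T$ be geometrically integral of dimension $d\ge1$. Let $a\in T(K)$ be a point with $\Trop(a)=v$ whose reduction lies on $X_v$ and has multiplicity $e$. Suppose $\rho\in G$ is nonnegative and
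\[
\nu(f(a))>e\rho\quad\text{for all }f\in I_X\cap R[M]^v.
\]
Then there is a separable extension $L/K$ of degree at most $D_K(d,e)$ such that
\[
\{x\in X(L)\mid\nu(\chi^u(x/a)-1)>\rho\text{ for all }u\in M\}
\]
is Zariski dense in $X_L$.
\end{theorem}

\begin{remark}
The threshold $e\rho$ is optimal over every field. Let $\nu(\sigma)=\rho>0$, let $X\subset\GG_m^{d+1}$ be given by $(x_0-1)^e=\sigma^ex_1$, and let $a$ be the identity. Then $\nu(f(a))\ge e\rho$ for all $f\in I_X\cap R[M]$, but every point of $X(\overline K)$ with tropicalization zero has $\nu(x_0-1)=\rho$.

Theorem~\ref{higher} is related to the approximation theorems of Greenberg and Moret-Bailly \cite{Greenberg,MB}. These do not extend the field, and their constants depend on the equations. The estimate on the distance is a local, nonarchimedean analogue of the \L ojasiewicz inequality of Ji, Koll\'ar, and Shiffman \cite{JKS}, with the multiplicity in place of the degree.
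\end{remark}

The next proposition makes the bound explicit for fields of local type. Write $\theta_j=1+q+\cdots+q^j$ for the number of points in $\PP^j(\F_q)$.

\begin{proposition}\label{values}
For all $d,e\ge1$,
\begin{equation}\label{bounds}
\alpha_q(d,e)\ \le\ e+\sum_{i\ge0}\Big\lfloor\frac{e\,\theta_{d-1}}{q^i\,\theta_d}\Big\rfloor\ \le\ e+\sum_{i\ge1}\Big\lfloor\frac{e-1}{q^i}\Big\rfloor\ <\ \frac{q}{q-1}\,e.
\end{equation}
Moreover:
\begin{enumerate}
\item If $e=\theta_j$ with $j\le d$, the first two inequalities are equalities.
\item If $d=1$, the first inequality is an equality for every $e$.
\item For each $d$, $\displaystyle\lim_{e\to\infty}\frac{\alpha_q(d,e)}{e}=\frac{q}{q-1}-\frac1{q^{d+1}-1}$.
\item If $d\ge l=\lfloor\log_qe\rfloor$, then $\alpha_q(d,e)\ge\frac q{q-1}\,e-(l+1)(l+2)$.
\end{enumerate}
\end{proposition}

\noindent We do not know a closed formula for $\alpha_q(d,e)$ that covers all $d$ and $e$.

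\begin{example}
The bound $e$ holds for $e\le q$ and fails for $e=q+1$. Over $\Q_2$, consider the curve $z_0z_1(z_0+z_1)=2$, where $z_i=x_i-1$. The identity has multiplicity three on $X_0$. A lift of degree at most three would be defined over a totally ramified cubic extension in which $z_0$, $z_1$, and $z_0+z_1$ are all uniformizers. This is impossible with residue field $\F_2$, so the least degree of a lift is four.
\end{example}

As a first application, one finite extension of a $p$-adic field serves for all varieties of bounded degree.

\begin{corollary}
Let $K$ be a finite extension of $\Q_p$ with residue field $\F_q$, and let $L$ be the compositum of the finitely many extensions of $K$ of degree less than $\delta q/(q-1)$. Let $X\subset\GG_m^n$ be geometrically integral of positive dimension, with closure of degree at most $\delta$ in $\PP^n$. Then $\TTrop^{-1}(\underline x)\cap X(L)$ is Zariski dense for all $v\in N_G$ and all $\underline x\in X_v(k)$.
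\end{corollary}

\begin{proof}
Degree is preserved by translation and by flat degeneration, so the multiplicity of $\underline x$ is at most $\delta$.
\end{proof}

Fields of Puiseux series in positive characteristic are not algebraically closed, and so fall outside the scope of \cite{Payne}.

\begin{corollary}
Let $K$ be the field of Puiseux series over an algebraically closed field $k$ of characteristic $p>0$. If $\underline x\in X_v(k)$ has multiplicity less than $p$, then $\TTrop^{-1}(\underline x)\cap X(K)$ is Zariski dense. This set can be empty when the multiplicity is $p$.
\end{corollary}

\begin{proof}
An extension of $k((t^{1/n}))$ of degree less than $p$ is tame, so it is generated by a root of $t$. Hence $D_K(d,e)=1$ for $e<p$. The polynomial $z^p-z-t^{-1}$ is irreducible over $K$, so $D_K(d,p)=p$.
\end{proof}

\begin{remark}
For a nontrivially valued field that is not Henselian, Theorems~\ref{main} and~\ref{higher} apply to the Henselization, which has the same value group and residue field. They then bound the local degrees of the lifts.
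\end{remark}

\section{Projections}

\subsection{Projections to affine space}

We first show that a system of parameters on the special fiber controls the number of lifts in a general fiber of the corresponding projection. Over a discrete valuation ring this is classical.

\begin{proposition}\label{fiber}
Let $\cX=\Spec B$ be a model, let $x\in\cX_k$ be a closed point, and let $A=\cO_{\cX_k,x}$. Suppose $f_1,\ldots,f_d\in B$ generate a parameter ideal $\fa\subset A$, and put $m=[k(x):k]\,e(\fa;A)$. Then there is a nonzero $g\in R[w_1,\ldots,w_d]$ with the following property. For all $b\in\m^{\oplus d}$ with $g(b)\ne0$, the lifts of $x$ in the fiber of $f\colon X\to\A^d_K$ over $b$ form an open and closed subscheme of that fiber, finite of degree $m$ over $K$.
\end{proposition}

\begin{proof}
Let $P=R[w_1,\ldots,w_d]$, acting on $B$ through $f$, and let $S$ be the Henselization of $P$ at $(\m,w)$. Then $S$ is a normal domain \cite[Tag~06DI]{Stacks}. It is algebraic over $P$, so every nonzero element of $S$ divides a nonzero element of $P$. The quotient $S/\m S$ is the Henselization of $k[w]$ at the origin.

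The point $x$ is isolated in the closed fiber of $B\otimes_PS$ over $S$. By \cite[Tag~04GJ]{Stacks},
\[
B\otimes_PS=C\times C',
\]
where $C$ is local and finite over $S$, with closed point $x$. The ring $C$ is flat over $B$, and hence over $R$. Since $C/(\m C+(w)^jC)=A/\fa^j$ for all $j$, the rank of $C/\m C$ over the regular local ring $S/\m S$ is $m$.

Let $\eta$ be the prime $\m S$. The ring $S_\eta$ is a local ind-\'etale extension of the Gauss valuation ring $P_{\m P}$, so it is a valuation ring with value group $G$ \cite[Tag~0ASJ]{Stacks}. Every nonzero element of $S_\eta$ is thus a unit times an element of $R$. It follows that $C_\eta$ is a finite torsion-free $S_\eta$-module. It is therefore free, and its rank is $m$ by the previous paragraph. So $C$ has generic rank $m$ over $S$, and there is a nonzero $g\in P$ such that $C_g$ is free of rank $m$ over $S_g$.

Let $b\in\m^{\oplus d}$. Because $R$ is Henselian, evaluation at $b$ extends to a local homomorphism $S\to R$. Base change along it gives $B/(f-b)=C_b\times C'_b$, where $C_b$ is finite and local over $R$, with closed point $x$. The lifts of $x$ in the fiber are the points of $\Spec(C_b\otimes K)$, and this scheme has degree $m$ if $g(b)\ne0$.
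\end{proof}

\begin{corollary}\label{parameters}
Let $x$ be a closed point on the special fiber of a model, and let $\fa$ be a parameter ideal in $A=\cO_{\cX_k,x}$. Then $x$ is $m$-liftable, where $m=[k(x):k]\,e(\fa;A)$.
\end{corollary}

\begin{proof}
We may assume that $\cX=\Spec B$ is closed in $\A^n_R$, with coordinates $y_1,\ldots,y_n$, and that $\fa$ is generated by $f_1,\ldots,f_d\in B$. Let $U\subset X$ be dense and open. The image of $X\smallsetminus U$ under $f$ lies in a hypersurface. Since $\m$ is infinite, we can choose $b\in\m^{\oplus d}$ outside this hypersurface with $g(b)\ne0$. The fiber over $b$ lies in $U$ and contains a lift of degree at most $m$.

If $U$ is smooth, first replace $f_i$ by $f_i+\sum_jc_{ij}y_j$, with $c_{ij}\in\m$. This does not change $\fa$. At each generic point of $X$, the wedge product of the differentials of the new functions is a polynomial in the $c_{ij}$. Its part of degree $d$ is nonzero, because the $dy_j$ span the cotangent space. For general $c_{ij}$ we may therefore shrink $U$ so that $f$ is \'etale on $U$, and then the lift is separable.
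\end{proof}

\subsection{Linear projections over finite fields}

The proof of the following lemma is the double counting argument of Ghorpade and Lachaud \cite[Section~12]{GL}, with multiplicities included. See \cite{Liu} for other estimates on sums of multiplicities.

\begin{lemma}\label{count}
Let $k=\F_q$, let $\lambda\colon E\to\PP^r_k$ be a finite morphism, and let $Z$ be an effective $j$-cycle on $E$ of degree $\delta$ with respect to $\lambda^*\cO(1)$. Then
\[
\sum_y e(y,Z)\le\delta\,\theta_j,
\]
where $y$ runs over the closed points of $E$ that map to $\PP^r(k)$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear, and we proceed by induction. We may assume that $Z=E$ is integral. After replacing $\PP^r$ by a linear subspace, we may assume that $\lambda(Z)$ lies in no $k$-rational hyperplane. Note that $r\ge j$. Each of the $\theta_r$ rational hyperplanes pulls back to an effective Cartier divisor of degree $\delta$ on $Z$, and each rational point lies on $\theta_{r-1}$ of them. By (M3) and induction,
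\[
\theta_{r-1}\sum_ye(y,Z)\le\theta_r\,\delta\,\theta_{j-1}.
\]
The ratio $\theta_r/\theta_{r-1}=q+1/\theta_{r-1}$ decreases with $r$, so it is at most $\theta_j/\theta_{j-1}$.
\end{proof}

\begin{proposition}\label{dichotomy}
Suppose $R$ is a discrete valuation ring with $k=\F_q$. Let $\cX$ be a model, and let $x\in\cX_k(k)$ have multiplicity $e$. Then at least one of the following holds.
\begin{enumerate}
\item The maximal ideal of $A=\cO_{\cX_k,x}$ has a reduction generated by $d+1$ elements.
\item On the special fiber of the blowup of $\cX$ at $x$, some closed point over $x$ has weighted multiplicity less than $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\cX=\Spec B$. Let $\fn\subset B$ be the ideal of $x$, and let $\pi$ be a uniformizer of $R$. The blowup $\cX'$ is a model with generic fiber $X$. Its exceptional divisor $E=\Proj\bigoplus\fn^j/\fn^{j+1}$ is a projective $k$-scheme of dimension $d$, contained in $\cX'_k$.

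We begin by describing the cycle of $\cX'_k$. Let $Y$ be the blowup of $\cX_k$ at $x$, so that
\[
Y=\Proj\bigoplus\fn^j/(\fn^j\cap\pi B)\ \subset\ \Proj\bigoplus\fn^j/\pi\fn^j=\cX'_k.
\]
The ideal of $Y$ in $\cX'_k$ is the sheaf associated to the graded module with pieces
\[
(\fn^j\cap\pi B)/\pi\fn^j\ \cong\ \ker\big(\pi\colon B/\fn^j\to B/\fn^j\big).
\]
This kernel has the same length as the cokernel $A/\fn^jA$, so its length is a polynomial in $j$ with leading term $ej^d/d!$, for large $j$. The ideal sheaf of $Y$ is supported on $E$. Therefore
\[
[\cX'_k]=Z+[Y],
\]
where $Z$ is an effective $d$-cycle on $E$ of degree $e$. (This is a form of Rees's degree formula \cite{Rees}. For regular $\cX$ it is \cite[Proposition~8.3(1)]{GLL}.) The exceptional divisor $V=Y\cap E$ of $Y$ is the projectivized tangent cone of $\cX_k$ at $x$. It has pure dimension $d-1$ and degree $e$. By (M1) and (M3),
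\begin{equation}\label{upstairs}
e(y,\cX'_k)\le e(y,Z)+e(y,V)\quad\text{for every closed point }y\in E.
\end{equation}

Now choose $z_0,\ldots,z_r\in\fn$ whose classes in $\fn/\fn^2$ have no common zero on $E$, with $r$ as small as possible. They define a finite morphism $\lambda\colon E\to\PP^r_k$ with $\lambda^*\cO(1)=\cO_E(1)$, so $r\ge d$. They also generate a reduction of $\fn B_\fn$, and hence of the maximal ideal of $A$. If $r=d$, then (1) holds.

Suppose $r>d$. Every point of $\PP^r(k)$ lies in $\lambda(E)$, since otherwise we could project from a missing point and decrease $r$. So at least $\theta_{d+1}$ closed points of $E$ map to $\PP^r(k)$. By \eqref{upstairs} and Lemma~\ref{count}, the sum of their weighted multiplicities on $\cX'_k$ is at most $e(\theta_d+\theta_{d-1})$. Since
\[
\theta_d+\theta_{d-1}<q\theta_d+1=\theta_{d+1},
\]
one of them has weighted multiplicity less than $e$.
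\end{proof}

\section{Proof of main result}

We prove the upper bound for arbitrary models.

\begin{theorem}\label{models}
Let $\cX$ be a model, and let $x\in\cX_k$ be a closed point of weighted multiplicity $e$. If $K$ is not of local type, then $x$ is $e$-liftable. If $K$ is of local type and $k=\F_q$, then $x$ is $\alpha_q(d,e)$-liftable.
\end{theorem}

When $k$ is infinite, this follows at once from (M2) and Corollary~\ref{parameters}. Until the end of Section~\ref{higher rank}, we assume that $k=\F_q$.

\subsection{Reduction to rational points}\label{rational}

Let $r=[k(x):k]$, and let $K'$ be the unramified extension of degree $r$. It has value group $G$, so it is of local type exactly when $K$ is. The model $\cX\otimes R_{K'}$ is \'etale over $\cX$ and has a rational point $x'$ of multiplicity $e/r$ over $x$. If $x'$ is $m$-liftable, then $x$ is $rm$-liftable. By Lemma~\ref{superadditive}, the theorem for $x'$ implies the theorem for $x$.

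\subsection{Densely ordered value groups}

Suppose $\m$ is not principal. Then for every positive $\gamma\in G\otimes\Q$ and every integer $W\ge1$, there is a nonzero $\tau\in\m$ with $W\nu(\tau)<\gamma$. We use such a $\tau$ to degenerate the special fiber into a monomial scheme.

We may assume that $\cX=\Spec R[y_1,\ldots,y_n]/I$ and that $x$ is the origin. The \emph{leading monomial} of a nonzero polynomial over $k$ will mean the lexicographically largest of its monomials of lowest degree. Let $J$ be the ideal generated by the leading monomials of the elements of $I\cdot k[y]$. It is an initial ideal of the ideal of the tangent cone of $\cX_k$ at $x$. Hence $k[y]/J$ has dimension $d$ and degree $e$.

Choose finitely many $F_i\in I$ whose reductions $\overline F_i$ have leading monomials generating $J$. Choose positive integer weights $w_j$ for the variables so that the leading monomial of each $\overline F_i$ has strictly smaller weight than its other monomials, and call this smallest weight $W_i$. By Corollary~\ref{parameters}, applied to any parameter ideal, there is a point $b\in X(\overline K)$ whose coordinates all have positive valuation. Take a nonzero $\tau\in\m$ such that
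\[
w_j\nu(\tau)<\nu(b_j)\quad\text{and}\quad W_i\nu(\tau)<\nu(c)
\]
for all $j$, all $i$, and all nonunit coefficients $c$ of $F_i$.

Let $\cX'$ be the closure of $X$ in the affine space over $R$ with coordinates $y'_j=\tau^{-w_j}y_j$. This model maps to $\cX$, and its whole special fiber maps to $x$. The special fiber is nonempty, since it contains the reduction of $b$. Written in the new coordinates, $\tau^{-W_i}F_i$ has coefficients in $R$ and reduces to a nonzero multiple of the leading monomial of $\overline F_i$. So $\cX'_k$ is a closed subscheme of $\Spec k[y']/J$ of pure dimension $d$. Its irreducible components are therefore coordinate subspaces, each appearing with multiplicity at most $e$.

Say one component is the subspace with coordinates $y'_1,\ldots,y'_d$. The point $x'=(1,\ldots,1,0,\ldots,0)$, with $d$ ones, lies on no other component. By (M1), the parameter ideal $(y'_1-1,\ldots,y'_d-1)$ at $x'$ has multiplicity at most $e$. By Corollary~\ref{parameters}, $x'$ is $e$-liftable, and hence so is $x$.

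\subsection{Reduction to the hypersurface case}

The first alternative in Proposition~\ref{dichotomy} allows us to replace the special fiber by a hypersurface.

\begin{lemma}\label{hypersurface}
Let $x\in\cX_k(k)$ have multiplicity $e$. If the maximal ideal of $A=\cO_{\cX_k,x}$ has a reduction generated by $d+1$ elements, then $A$ has a parameter ideal of multiplicity at most $\alpha_q(d,e)$.
\end{lemma}

\begin{proof}
The generators of the reduction make the completion $\widehat A$ a finite module over $W=k[[z_0,\ldots,z_d]]$. Since $A$ is excellent and equidimensional, $\widehat A$ is equidimensional of dimension $d$. The minimal primes in the support of this $W$-module therefore have height one, say $(f_1),\ldots,(f_t)$. Let $f=\prod f_i^{\ell_i}$, where $\ell_i$ is the length of the localization of $\widehat A$ at $(f_i)$. By (M1),
\[
e(\fb;\widehat A)=e(\fb;W/f)
\]
for every proper ideal $\fb\subset W$ such that $W/(\fb,f)$ has finite length. Taking $\fb$ to be the maximal ideal and using (M2), we get $\ord f=e$.

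Let $\gamma$ be a rational arc along which $f$ has order $\alpha(f)$. As $\alpha(f)<2e$, the arc is smooth. After permuting the variables, reparametrizing, and truncating, we may assume that $\gamma=(s,a_1(s),\ldots,a_d(s))$, where the $a_i$ are polynomials. Let $\fb$ be generated by the $d$ elements $z_i-a_i(z_0)$, whose images in $\widehat A$ lie in $A$. The ring $W/f$ is Cohen--Macaulay, so
\[
e(\fb;\widehat A)=\dim_kW/(\fb,f)=\alpha(f)\le\alpha_q(d,e).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{models} for discrete valuation rings with finite residue field. We use induction on $e$, for all such rings at once. If $x$ is not rational, Section~\ref{rational} reduces us to a smaller value of $e$. If $x$ is rational, apply Proposition~\ref{dichotomy}. In case (1), Lemma~\ref{hypersurface} and Corollary~\ref{parameters} show that $x$ is $\alpha_q(d,e)$-liftable. In case (2), $x$ is the image of a point of weighted multiplicity $e'<e$ on another model of $X$. That point is $\alpha_q(d,e')$-liftable by induction, and $\alpha_q(d,e')\le\alpha_q(d,e)$.

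\subsection{Valuations of higher rank}\label{higher rank}

It remains to treat the case where $\m=(\pi)$ and the prime ideal $\fp=\bigcap_j\pi^jR$ is nonzero. Then $R/\fp$ is a Henselian discrete valuation ring, and $R_\fp$ is a Henselian valuation ring of $K$ \cite[Section~4.1]{EP}. The residue field $\kappa=\Frac(R/\fp)$ of $R_\fp$ is infinite.

The scheme $\cX\otimes R/\fp$ is flat over $R/\fp$. Its generic fiber $\cX_\kappa$ is the special fiber of the model $\cX\otimes R_\fp$, so it has pure dimension $d$. Let $\cY_i$ be the reduced irreducible components of $\cX\otimes R/\fp$, and let $m_i$ be their multiplicities. Each $\cY_i$ is a model over $R/\fp$, and $[\cX_k]=\sum m_i[(\cY_i)_k]$ by \cite[Lemma~A.2.7]{Fulton}. Fix $i$ with $x\in\cY_i$, and let $e_i$ be the weighted multiplicity of $x$ on $(\cY_i)_k$. Then $m_ie_i\le e$.

By the discrete case, $x$ lifts to a closed point $y\in(\cY_i)_\kappa$ of degree at most $\alpha_q(d,e_i)$ that is regular on $(\cY_i)_\kappa$ and lies on no other component. By (M1) and Lemma~\ref{superadditive},
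\[
e(y,\cX_\kappa)=m_i[\kappa(y):\kappa]\le m_i\,\alpha_q(d,e_i)\le\alpha_q(d,e).
\]
Since $\kappa$ is infinite, $y$ is $\alpha_q(d,e)$-liftable over $R_\fp$. Every lift of $y$ is a lift of $x$. This completes the proof of Theorem~\ref{models}.\qed

\subsection{Conclusion of proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Apply Theorem~\ref{models} to the closure of $X$ in $\Spec R[M]^v$, with $U$ the smooth locus of $X$. We get a separable extension $L$ of degree at most $D_K(d,e)$ and a smooth point of $X$ in $\TTrop^{-1}(\underline x)\cap X(L)$. Choose an \'etale map from a Zariski neighborhood of this point to $\A^d_L$. Over a Henselian field, \'etale maps are open on rational points \cite[Section~3.1]{GGMB}. The image of the fiber therefore contains a polydisc, which is Zariski dense in $\A^d_L$. So the closure of the fiber has dimension $d$, and it equals the irreducible variety $X_L$.
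\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $n=D_K(d,e)$, and use the coordinates $z_i=x_i-1$ on $\GG_m^{d+1}$. In both cases below, $X$ is cut out by $F-\tau h$. Here $F\in R[z]$ has nonzero reduction $\overline F$, the element $\tau\in\m$ is nonzero, and $h\in R[z]$ is a general polynomial of the same degree as $F$. Since $\tau R$ is infinite and $d+1\ge2$, the hypersurface $X$ is smooth and geometrically integral. By Gauss's lemma, $X_0$ is cut out by $\overline F$. The point to be lifted is $z=0$.

Suppose $K$ is not of local type. Choose a separable extension $K(\beta)$ of degree $n$, with $\beta$ scaled to have positive valuation, and let $\beta_1,\ldots,\beta_n$ be the conjugates of $\beta$. Put $F=\prod(z_0-\beta_i)$, and choose $\tau$ with $\nu(\tau)>n\,\nu(\beta_i-\beta_j)$ for all $i\ne j$. Then $\overline F=z_0^n$, so the multiplicity is $n\le e$. Any lift $z$ satisfies $\nu(F(z))\ge\nu(\tau)$, so $\nu(z_0-\beta_i)\ge\nu(\tau)/n$ for some $i$. By Krasner's lemma, $\beta_i\in K(z_0)$. Hence the lift has degree at least $n$.

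Suppose $K$ is of local type, with $\m=(\pi)$. Choose a polynomial $f\in k[z]$ of order $e$ with $\alpha(f)=n$. Lift it to $F_1\in R[z]$ with no terms of degree less than $e$, and put $F=F_1-\pi$ and $\tau=\pi^2$. The multiplicity is $e$. Suppose $z$ is a lift defined over a field $L$ with $[L:K]<n$. Then
\begin{equation}\label{exact}
\nu(F_1(z))=\nu(\pi).
\end{equation}
The elements of $\nu(L^*)$ in the interval $[0,\nu(\pi))$ are distinct modulo $G$. It follows that $\m_L$ has a generator $\varpi$, and that $\nu(\pi)=\epsilon\,\nu(\varpi)$ for an integer $\epsilon\le[\nu(L^*):G]$. By \eqref{exact}, $\epsilon\ge e$. The fundamental inequality gives
\[
\epsilon\,[k_L:k]\le[L:K]<n<2e,
\]
so $k_L=k$ and $\epsilon<n$. Thus $\m_L/\pi\m_L$ is a $k$-algebra without unit, isomorphic to $s\,k[s]/(s^{\epsilon+1})$ by $\varpi\mapsto s$. Since $F_1$ has no constant term, the class of $F_1(z)$ in this algebra is obtained by evaluating $f$ along a rational arc. That class is zero, because $\alpha(f)>\epsilon$. This contradicts \eqref{exact}.
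\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Translate so that $a$ is the identity and $v=0$. Let $\cX=\Spec B$ be the closure of $X$ in $\Spec R[M]$, and let $x\in\cX_k$ be the identity. Choose coordinates $x_j$ on $T$ and put $y_j=x_j-1$. Let $\nu(\sigma)=\rho$, and let $\cX'$ be the model with coordinate ring $B[y_1/\sigma,\ldots,y_n/\sigma]$.

We claim that $\cX'_k$ contains the point $x'$ where all $y_j/\sigma$ vanish, and that $x'$ has multiplicity at most $e$. The lifts of $x'$ are exactly the points required by the theorem. So, given the claim, we conclude by applying Theorem~\ref{models} to $x'$ and arguing as in the proof of Theorem~\ref{main}(1).

The formation of $\cX$ and $\cX'$ commutes with the flat base change $R\to R_{\overline K}$, which preserves the hypothesis and the multiplicities of rational points. To prove the claim we may therefore assume that $K$ is algebraically closed. Let $\fc\subset\m$ be the ideal of elements of valuation greater than $e\rho$. The hypothesis says that $y_j\mapsto0$ defines a homomorphism $B\to R/\fc$.

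Let $f_1,\ldots,f_d$ be linear forms in the $y_j$ whose coefficients have general residues. By (M2), they generate a reduction of the maximal ideal of $\cO_{\cX_k,x}$. Apply Proposition~\ref{fiber}, keep the notation $P$, $S$, $C$, $g$ from its proof, and take a general $b\in\fc^{\oplus d}$. The lifts of $x$ in $f^{-1}(b)$, listed with multiplicity, are $e$ points $x^{(1)},\ldots,x^{(e)}$. Choose a linear form $h$ in the $y_j$, with coefficients in $R$, such that
\[
\nu(h(x^{(i)}))=\min_j\nu(y_j(x^{(i)}))\quad\text{for all }i.
\]

The map $f$ is dominant and $B$ is a domain, so nonzero elements of $P$ are nonzerodivisors on $B$, and hence on the flat $B$-algebra $C$. It follows that $C$ is torsion-free over $S$. The characteristic polynomial of $h$ on $C\otimes_S\Frac(S)$ has coefficients in $S$, because $S$ is normal. By the Cayley--Hamilton theorem, the norm $N(h)\in S$ lies in $hC$. The map $B\to R/\fc$ and evaluation at $b$ agree on $P$, since $b\equiv0$ modulo $\fc$. Together they define a homomorphism $B\otimes_PS\to R/\fc$. It factors through $C$, because $R/\fc$ is local and its closed point maps to $x$, and it kills $h$. As $g(b)\ne0$, we obtain
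\[
\prod_{i=1}^eh(x^{(i)})=N(h)(b)\in\fc.
\]
Hence some $x^{(i)}$ satisfies $\nu(y_j(x^{(i)}))>\rho$ for all $j$. This shows that $x'$ lies on $\cX'_k$.

Finally, for general $f$ the functions $f_i/\sigma$ also generate a reduction of the maximal ideal of $\cO_{\cX'_k,x'}$, and $b/\sigma\in\m^{\oplus d}$. By Proposition~\ref{fiber}, for general $b$ the lifts of $x'$ in $f^{-1}(b)$ form a scheme of degree $\mult_{x'}\cX'_k$. It is an open subscheme of the scheme of lifts of $x$ in the same fiber, which has degree $e$. The claim follows.
\end{proof}

\section{Appendix: Orders of vanishing along rational arcs}

Here we prove Proposition~\ref{values}, using only Lemmas~\ref{superadditive} and~\ref{count} from the text above. Let $k=\F_q$. The sums of integer parts are the ones familiar from integer-valued polynomials \cite{CC}, and the upper bound is obtained in the same way, by choosing an arc one digit at a time. We use the Schwartz--Zippel lemma with multiplicities \cite{DKSS}: if $H\in k[y_1,\ldots,y_d]$ is nonzero, then the sum of its multiplicities at the points of $k^d$ is at most $q^{d-1}\deg H$.

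\begin{proof}[Proof of the inequalities \eqref{bounds}]
Let $f$ have order $e$, and put $\mu=\lfloor e\theta_{d-1}/\theta_d\rfloor$. By Lemma~\ref{count}, the lowest degree form of $f$ has multiplicity at most $\mu$ at some point of $\PP^d(k)$. We may assume that this point is $(1:0:\cdots:0)$. Put
\[
F_0(y)=s^{-e}f(s,sy_1,\ldots,sy_d)\in k[y][[s]],\qquad c_0=0\in k^d.
\]
The reduction $\overline F_0$ modulo $s$ is nonzero and has multiplicity $\mu_0\le\mu$ at $c_0$.

Suppose $F_i\in k[y][[s]]$ and $c_i\in k^d$ have been chosen, and $\overline F_i\ne0$ has multiplicity $\mu_i$ at $c_i$. Write
\[
F_i(c_i+sy)=s^{n_i}F_{i+1}(y),\qquad\overline F_{i+1}\ne0.
\]
Expanding $F_i$ in powers of $s$ and $y-c_i$ shows that $\deg\overline F_{i+1}\le n_i\le\mu_i$. By the Schwartz--Zippel lemma, there is a point $c_{i+1}\in k^d$ where $\overline F_{i+1}$ has multiplicity $\mu_{i+1}\le\mu_i/q$. Eventually $\mu_l=0$. Along the arc
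\[
z_0=s,\qquad(z_1,\ldots,z_d)=s(c_0+c_1s+\cdots+c_ls^l),
\]
the order of $f$ is $e+n_0+\cdots+n_{l-1}\le e+\sum_{i\ge0}\lfloor\mu/q^i\rfloor$. This is the first inequality. The second holds because $q\theta_{d-1}<\theta_d$, so that $q\mu\le e-1$. The third is clear.
\end{proof}

\begin{proof}[Proof of (1)--(4)]
A series of order $e$ has order at least $e$ along every arc, and at least $2e$ along every arc that is not smooth. All the lower bounds to be proved are less than $2e$, so it suffices to check them on smooth arcs.

(1) Let $f$ be the product of the nonzero linear forms in $z_0,\ldots,z_j$ over $k$, one from each line. Up to a scalar, this is the Moore determinant. It has order $e=\theta_j$. For any arc and $0\le i\le j$, the linear forms of order greater than $i$ along the arc make up a subspace of codimension at most $i$. They account for at least $\theta_{j-i}$ factors of $f$. Hence
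\[
\alpha(f)\ge\theta_j+\theta_{j-1}+\cdots+\theta_0=e+\sum_{i\ge1}\Big\lfloor\frac{e-1}{q^i}\Big\rfloor.
\]

(2) Here $\mu=\lfloor e/(q+1)\rfloor$. Choose $a_0,\ldots,a_{\mu-1}\in k[s]$ so that, for every $i\ge1$, each class modulo $s^i$ contains at least $\lfloor\mu/q^i\rfloor$ of them. For instance, take the coefficients of $a_n$ from the base $q$ digits of $n$. Let $\ell$ run over the $q+1$ linear forms in $z_0,z_1$ up to scalars, and for each $\ell$ choose an independent linear form $\ell'$. Put
\[
f=z_0^{\,e-(q+1)\mu}\prod_\ell\prod_{n<\mu}\big(\ell-\ell'^{\,2}a_n(\ell')\big),
\]
which has order $e$. After reparametrizing, any smooth arc satisfies $\ell'=s$ and $\ell=s^2b(s)$ for some $\ell$ and some $b\in k[[s]]$. The order of $f$ along it is at least
\[
e+\mu+\sum_{n<\mu}\ord_s(b-a_n)\ \ge\ e+\sum_{i\ge0}\lfloor\mu/q^i\rfloor.
\]

(3) By superadditivity, the limit exists and equals $\sup_e\alpha_q(d,e)/e$. By \eqref{bounds}, it is at most
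\[
1+\frac{\theta_{d-1}}{\theta_d}\cdot\frac q{q-1}=\frac q{q-1}-\frac1{q^{d+1}-1}.
\]
For the opposite inequality, fix $N\ge2$. Let $H$ be the space of polynomials in $z_0,\ldots,z_d$ of degree at most $N$ with no constant term. Let $H'\subset H$ be the subspace, of codimension $d+1$, of those with no linear term. Let $f$ be the product of all elements of $H\smallsetminus H'$, so that its order $e$ is the number of factors. Evaluation along a smooth arc maps $H$ onto $s\,k[s]/(s^{N+1})$ and $H'$ onto $s^2k[s]/(s^{N+1})$. For $1\le i\le N$, the proportion of factors with order greater than $i$ along the arc is therefore
\[
\frac{q^{-i}-q^{-(d+1)}q^{-(i-1)}}{1-q^{-(d+1)}}=\frac{\theta_{d-1}}{q^{i-1}\theta_d}.
\]
So $\alpha(f)/e\ge1+(\theta_{d-1}/\theta_d)(1+q^{-1}+\cdots+q^{1-N})$. Now let $N$ tend to infinity.

(4) Since $\theta_{j+1}=q\theta_j+1$, the greedy algorithm writes $e=\sum_{j\le l}a_j\theta_j$ with $0\le a_j\le q$. By (1),
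\[
\alpha_q(d,\theta_j)=\theta_0+\cdots+\theta_j=\frac{q\theta_j-(j+1)}{q-1}.
\]
Superadditivity now gives
\[
\alpha_q(d,e)\ge\frac{qe-\sum_ja_j(j+1)}{q-1}\ge\frac q{q-1}\,e-(l+1)(l+2).\qedhere
\]
\end{proof}

\end{document}
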